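# A short proof that purely pseudo-Anosov subgroups of surface bundles over tori are convex cocompact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryang proved that finitely generated, purely pseudo-Anosov subgroups of surface bundle groups over tori are convex cocompact in the mapping class group of the punctured fibre. We give a short proof, based on recurrence in a finite graph. The argument does not use commutativity of the monodromy, and it proves the same conclusion for every reducible monodromy group.

## 1. Introduction

Let $S$ be a connected orientable surface of finite type with $\chi(S)<0$. Fix $z\in S$, and put $\dot S=S\setminus\{z\}$ and $\pi=\pi_1(S,z)$. The Birman exact sequence is
$$1\to\pi\to \mathrm{Mod}(S,z)\xrightarrow{\ \Phi\ }\mathrm{Mod}(S)\to 1,$$
where $\mathrm{Mod}(S,z)<\mathrm{Mod}(\dot S)$ is the stabilizer of the new puncture. For $H<\mathrm{Mod}(S)$ write $\Gamma_H=\Phi^{-1}(H)$. If $E$ is an $S$-bundle with monodromy group $H$, then $\Gamma_H$ is the image of $\pi_1E$ in $\mathrm{Mod}(S,z)$.

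A group of mapping classes is *purely pseudo-Anosov* if all its elements of infinite order are pseudo-Anosov. It is *convex cocompact* if it has a quasiconvex orbit in Teichmüller space. Farb and Mosher [FMo] showed that convex cocompact groups are finitely generated and purely pseudo-Anosov, and asked about the converse.

### Previous results

The converse is known for subgroups of $\Gamma_H$ when:

- $H$ is trivial (Kent–Leininger–Schleimer [KLS]);
- $H$ is generated by a pseudo-Anosov class (Dowdall–Kent–Leininger [DKL]);
- $H$ is generated by a reducible class (Leininger–Russell [LR]);
- $H$ is abelian, or more generally solvable (Ryang [R]).

Ryang quotes the first three results for rank at most one. For higher rank he realizes $H$ by homeomorphisms with controlled boundary twisting, and he estimates subsurface projections in a product of quotient graphs. He then applies the "hull" and "parallel" subtree lemmas of [LR], which in turn rely on [KLS]. I know of no other proof.

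### Results

Our main result replaces [KLS], [LR] and the higher rank argument of [R] by a single argument.

**Theorem 1.** *Let $G<\mathrm{Mod}(S,z)$ be finitely generated and purely pseudo-Anosov. If a finite-index subgroup of $\Phi(G)$ fixes the isotopy class of an essential simple closed curve in $S$, then $G$ is convex cocompact.*

To my knowledge, the statement itself is new when $\Phi(G)$ is not virtually abelian. It gives Ryang's theorem in a stronger form. Two pseudo-Anosov classes are *independent* if they share no fixed projective measured lamination.

**Theorem 2.** *Suppose that $H<\mathrm{Mod}(S)$ does not contain two independent pseudo-Anosov classes. Then a subgroup of $\Gamma_H$ is convex cocompact if and only if it is finitely generated and purely pseudo-Anosov.*

*In particular, this holds for every solvable $H$, and hence for the image in $\mathrm{Mod}(S,z)$ of the fundamental group of any $S$-bundle over a torus $T^n$.*

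In deducing Theorem 2 we quote [DKL] for the case where $H$ is virtually generated by one pseudo-Anosov class, exactly as [R] does. The proof of Theorem 1, which covers all abelian groups of rank at least two, uses only the standard facts in Section 2.

### Outline and sources of ideas

The group $G$ acts freely on the tree dual to the invariant curve. If $G$ is not convex cocompact, compactness gives a recurrent line in this tree, every finite piece of which can be followed in the complement of some curve of $\dot S$. The line determines a geodesic in $S$.

- If the geodesic is simple, we close it up to a simple loop that has a power in $G$.
- If it is not simple, its self-crossings determine a bounded set of curves that a nontrivial element of $G$ maps into itself.

Both outcomes contradict the hypothesis on $G$.

The groups $K_u$ in Section 3 and the final distance estimate follow [KLS]. The use of the free action on the tree comes from [LR]. The new part is Section 4. There, Lemma 4 is related to the pigeonhole arguments that produce reducible elements in [BBKL, §3] and [R]. The coset count in Lemma 5 is a familiar device from the study of the height of subgroups [GMRS].

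## 2. Standard facts

Until the proof of Theorem 2, assume that $S$ is not a thrice-punctured sphere. This is automatic in Theorem 1.

Unless stated otherwise, a *curve* is an isotopy class of essential (nontrivial and nonperipheral) simple closed curves in $\dot S$. Two curves are *disjoint* if their intersection number is zero, so a curve is disjoint from itself. Let $d$ be the metric on the curve graph of $\dot S$.

**(A) Convex cocompactness.** A finitely generated subgroup of $\mathrm{Mod}(\dot S)$ is convex cocompact if and only if its orbit map to the curve graph is a quasi-isometric embedding [KL, H]. So we may pass freely to finite-index subgroups, and in particular to torsion-free ones.

**(B) Pseudo-Anosov classes.** If $g$ is pseudo-Anosov and $c$ is a curve, then $d(c,g^nc)\to\infty$ [MM].

**(C) Filling.** For a set $C$ of curves, let $C^\perp$ be the set of curves disjoint from every member of $C$. We say that $C$ *fills* if $C^\perp=\emptyset$. We use three elementary facts.

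1. Some finite $C_0\subset C$ has $C_0^\perp=C^\perp$. This holds because increasing chains of essential subsurfaces stabilize.
2. If $C$ is nonempty and does not fill, the boundary of the subsurface filled by $C$ is a nonempty multicurve $\partial C$. It is disjoint from every member of $C$, and $\partial(gC)=g\,\partial C$ for every mapping class $g$.
3. A finite filling set has finite stabilizer in $\mathrm{Mod}(\dot S)$.

**(D) Point pushing** (see [FMa, §4.2 and Chapter 8]). The group $\pi$ is torsion-free, and $g\in\mathrm{Mod}(S,z)$ conjugates it by the induced automorphism $g_*$. As a mapping class, an element of $\pi$ is supported in a neighbourhood of any loop representing it. A simple loop gives a product of commuting Dehn twists and their inverses, so none of its powers is pseudo-Anosov.

Fix a complete finite-area hyperbolic metric on $S$, the universal cover $p:\mathbb H^2\to S$, and a lift $\tilde z$ of $z$. Taking lifts that fix $\tilde z$ defines an action of $\mathrm{Mod}(S,z)$ by homeomorphisms on the circle $\partial\mathbb H^2$. It extends the action of the deck group $\pi$.

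## 3. Curves, subgroups and the tree

### Subgroups from curves

For a curve $u$, let $U$ be the component of $S\setminus u$ containing $z$. Let $K_u<\pi$ be the image of $\pi_1(U,z)$, and let $\Lambda_u\subset\partial\mathbb H^2$ be the set of fixed points of nontrivial elements of $K_u$. By (D), the group $K_u$ fixes $u$, and
$$K_{gu}=gK_ug^{-1},\qquad \Lambda_{gu}=g\Lambda_u\qquad\text{for } g\in \mathrm{Mod}(S,z).$$

If $u$ and $v$ are disjoint, the component of $S\setminus(u\cup v)$ containing $z$ contains a loop parallel to $u$ or $v$. This loop is nontrivial in $S$, because $u$ and $v$ are essential in $\dot S$. So $K_u\cap K_v\ne1$, and
$$\Lambda_u\cap\Lambda_v\neq\emptyset\quad\text{whenever $u$ and $v$ are disjoint.}\tag{1}$$

### Multicurves from subgroups

Let $K<\pi$ be nontrivial, and let $\mathrm{Fix}(K)$ be the set of curves fixed by every element of $K$. Since $K$ is infinite, $\mathrm{Fix}(K)$ does not fill, by (C1) and (C3). Put $\sigma(K)=\partial\,\mathrm{Fix}(K)$, with $\sigma(K)=\emptyset$ if $\mathrm{Fix}(K)$ is empty. By (C2) we have $\sigma(gKg^{-1})=g\sigma(K)$ for $g\in\mathrm{Mod}(S,z)$, and
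$$\text{if }1\neq K\le K_u,\text{ then $\sigma(K)$ is a nonempty multicurve disjoint from }u.\tag{2}$$

### The tree

Let $\alpha$ be a simple closed geodesic in $S$, and put $\Gamma=\Phi^{-1}(\mathrm{Stab}\,\alpha)$. Let $T$ be the tree dual to $p^{-1}(\alpha)$. Its vertices are the components of $\mathbb H^2\setminus p^{-1}(\alpha)$, and we identify its edges with the lifts of $\alpha$. The action of $\Gamma$ on the circle permutes the endpoint pairs of these lifts, so $\Gamma$ acts on $T$.

Let $\pi_t$ be the stabilizer in $\pi$ of a vertex $t$. Up to conjugacy, it is the fundamental group of a component of $S\setminus\alpha$. Isotoping $\alpha$ so that this component contains $z$, and then conjugating, shows that
$$\pi_t=K_u\quad\text{for some curve }u.\tag{3}$$
Thus $\sigma(\pi_t)$ is a nonempty multicurve, and it depends $\Gamma$-equivariantly on $t$.

A *segment* of length $n\ge1$ is an edge path $I=(e_1,\dots,e_n)$ in $T$ without backtracking. A *line* is a bi-infinite such path. Inclusions between segments and lines ignore orientation.

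The endpoints of the geodesic $e_j$ cut the circle into two closed arcs. Call them $e_j^-$ and $e_j^+$, where $e_j^-$ lies behind and $e_j^+$ lies ahead as we travel along $I$. Put $I^-=e_1^-$ and $I^+=e_n^+$. These two arcs shrink as $I$ grows. We make two definitions, both independent of orientation and invariant under $\Gamma$.

- A curve $u$ **spans** $I$ if $\Lambda_u$ meets both $I^-$ and $I^+$. It then spans every subsegment of $I$.
- Segments $I$ and $J$ **cross** if the four arcs $I^\pm,J^\pm$ are pairwise disjoint and those of $I$ alternate with those of $J$ around the circle. Any segments $I'\supset I$ and $J'\supset J$ then cross as well.

**Lemma 3.** *Suppose that $u$ spans $I$, and that $\gamma I$ crosses $I$ for some $\gamma\in\pi$. Then $\gamma\in K_u$.*

*Proof.* Let $\tilde U$ be the component of $p^{-1}(U)$ containing $\tilde z$. Its stabilizer in $\pi$ is $K_u$.

Each $\xi\in\Lambda_u$ equals $\lim_{n\to\infty}k^n\tilde z$ for some $k\in K_u$. Choose a path in $\tilde U$ from $\tilde z$ to $k\tilde z$. Its translates under $k^n$, for $n\geq 0$, form a ray in $\tilde U$ from $\tilde z$ to $\xi$.

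Joining two such rays gives a path in $\tilde U$ from a point of $I^-$ to a point of $I^+$. This path and its $\gamma$-translate have linked endpoints, so they meet. Hence $\gamma\tilde U=\tilde U$. ∎

## 4. Recurrent lines

Let $G$ be as in Theorem 1. By (A), we may assume that $G$ is torsion-free and lies in the group $\Gamma$ associated with some $\alpha$. Every nontrivial element of $G$ is then pseudo-Anosov.

An element fixing a vertex $t$ preserves the multicurve $\sigma(\pi_t)$, and the square of an edge inversion fixes a vertex. So $G$ acts freely on $T$.

Choose a finite subtree containing an edge and its images under a finite generating set of $G$. The union of its $G$-translates is a $G$-invariant subtree $X$, and $X/G$ is a finite graph. In particular, orbit maps $G\to X$ are quasi-isometries.

Call a line $\ell\subset X$ **uniformly recurrent** if, for each segment $I\subset\ell$, every sufficiently long segment of $\ell$ contains a $G$-translate of $I$. In the next three lemmas, $\ell$ is any uniformly recurrent line in $X$.

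**Lemma 4.** *Suppose that each segment $I$ of $T$ is assigned a set of curves $C(I)$, with $C(gI)=gC(I)$ for $g\in G$ and $C(I)\subset C(J)$ for $I\subset J$. If $C(I)$ is nonempty for some $I\subset\ell$, then $C(I)$ fills for some $I\subset\ell$.*

*Proof.* Put $C=\bigcup_{I\subset\ell}C(I)$ and $P=C^\perp$. Since $C$ is nonempty, $P$ has diameter at most $2$. By (C1), there is a segment $I\subset\ell$ with $P=C(I)^\perp$.

By recurrence, there is $g\in G\setminus\{1\}$ with $g^{-1}I\subset\ell$. Then
$$P\subset C(g^{-1}I)^\perp=g^{-1}P,$$
so $g^nP\subset P$ for all $n\geq0$. Since $g$ is pseudo-Anosov, (B) forces $P=\emptyset$. ∎

**Lemma 5.** *There is $N$ with the following property. If $\delta\in\Gamma$ maps some segment of $\ell$ of length $N$ into $\ell$, then a positive power of $\delta$ lies in $G$.*

*Proof.* Apply Lemma 4 to the finite sets $C(I)=\bigcup_{t\in I}\sigma(\pi_t)$, where $t$ runs over the vertices of $I$. We obtain $I\subset\ell$ such that $C(I)$ fills. The stabilizer of $I$ in $\Gamma$ preserves $C(I)$, so it is finite by (C3).

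For a segment or line $Z$, put
$$D(Z)=\{hG\in\Gamma/G:\ Z\subset hX\}.$$
This set shrinks as $Z$ grows, and $D(hZ)=hD(Z)$ for $h\in\Gamma$.

The set $D(I)$ is finite. Indeed, send $hG\in D(I)$ to the $G$-orbit of the segment $h^{-1}I\subset X$. There are finitely many possible images, because $X/G$ is finite. Two cosets with the same image differ by an element of the finite group $\mathrm{Stab}_\Gamma(I)$.

Since $D(\ell)=\bigcap_{J\subset\ell}D(J)$, we may enlarge $I$ so that $D(I)=D(\ell)$. Choose $N$ so that every segment $J\subset\ell$ of length $N$ contains a translate $gI$ with $g\in G$. For such $J$,
$$D(\ell)\subset D(J)\subset D(gI)=gD(\ell).$$
The outer sets have the same finite size, so $D(J)=D(\ell)$.

If also $\delta J\subset\ell$, it follows that $\delta D(\ell)=D(\delta J)=D(\ell)$. Thus $\delta$ permutes the finite set $D(\ell)$. This set contains the trivial coset $G$, because $\ell\subset X$. So $\delta^kG=G$ for some $k\ge1$. ∎

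**Lemma 6.** *There are a segment $I\subset\ell$ and an element $\gamma\in\pi$ such that $\gamma I$ crosses $I$.*

*Proof.* Write $\ell=(e_i)_{i\in\mathbb Z}$. The lifts of $\alpha$ form a locally finite family, and no two share an endpoint. So the arcs $e_i^+$ shrink to a point as $i\to+\infty$, and the arcs $e_i^-$ shrink to a different point as $i\to-\infty$. The geodesic $L$ joining these points crosses the $e_i$ in order, and it crosses no other lift of $\alpha$. Put $y_i=L\cap e_i$.

Suppose the lemma is false. If a translate $\gamma L$, with $\gamma\in\pi$, met $L$ transversely, then $\gamma I$ would cross $I$ for $I=(e_{-n},\dots,e_n)$ and $n$ large. So the $\pi$-translates of $L$ are pairwise equal or disjoint. That is, $p(L)$ is a simple geodesic.

Let $N$ be given by Lemma 5. We will find $\delta\in\pi\setminus\{1\}$ that is conjugate to a simple loop and maps a segment of $\ell$ of length $N$ into $\ell$. Then $G$ contains a positive power of $\delta$. By (D), this power is nontrivial and not pseudo-Anosov, which is a contradiction.

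If $p(L)$ is closed, let $\delta$ generate the stabilizer of $L$ in $\pi$. Otherwise $p$ is injective on $L$, and we close up a piece of $p(L)$ along $\alpha$ in three steps.

*The distances between $y_i$ and $y_{i+1}$ are bounded.* The arcs $p([y_i,y_{i+1}])$ are disjoint essential simple arcs in the surface obtained by cutting $S$ along $\alpha$. So they fall into finitely many parallelism classes. Two parallel arcs are opposite sides of a rectangle whose other sides lie in the boundary. Lifting the rectangle to $\mathbb H^2$ shows that their lengths differ by at most twice the length of $\alpha$. Hence all these arcs have length at most some $R$.

*Two strands cross the same $N$ edges.* Let $A\subset e_0$ be a half-open arc that maps bijectively onto $\alpha$. Let $\gamma_i\in\pi$ be the element with $\gamma_iy_i\in A$, so that $\gamma_ie_i=e_0$. Every edge of the segment $\gamma_i(e_i,\dots,e_{i+N-1})$ comes within distance $NR$ of $A$ in $\mathbb H^2$. By local finiteness, two indices $i\ne j$ give the same segment $J$.

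Let $B\subset A$ be the closed arc between $\gamma_iy_i$ and $\gamma_jy_j$, and put
$$Q=\{k\in\mathbb Z:\gamma_ky_k\in B\}.$$
For $k\in Q$, the geodesic $\gamma_kL$ either equals one of $\gamma_iL$ and $\gamma_jL$ or separates them. Each edge of $J$ crosses both $\gamma_iL$ and $\gamma_jL$, so it crosses $\gamma_kL$. Therefore $\gamma_k^{-1}J\subset\ell$ for every $k\in Q$.

*Closing up.* Let $r<s$ be consecutive elements of $Q$, and put $\delta=\gamma_s^{-1}\gamma_r$. Then $\delta$ maps $\gamma_r^{-1}J\subset\ell$ to $\gamma_s^{-1}J\subset\ell$. It is nontrivial because $\delta e_r=e_s$.

Follow $L$ from $y_r$ to $y_s$, and then follow $\gamma_s^{-1}B$ from $y_s$ to $\delta y_r$. The map $p$ is injective on each of these two arcs. Since $r$ and $s$ are consecutive in $Q$, the image of the interior of the first arc misses $p(B)$. So the path projects to a simple loop, and this loop represents the conjugacy class of $\delta$. ∎

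**Proposition 7.** *There is $M$ such that every segment of $X$ spanned by a curve has length at most $M$.*

*Proof.* Call a segment *spanned* if some curve spans it. This property is $G$-invariant and passes to subsegments. Suppose that $X$ contains arbitrarily long spanned segments.

Consider the bi-infinite non-backtracking edge paths in the finite graph $X/G$ whose finite subpaths all lift to spanned segments. They form a compact shift-invariant set, which is nonempty by a diagonal argument. By Birkhoff's recurrence theorem, this set contains a path in which every finite subpath recurs with bounded gaps. (Take any point of a minimal nonempty closed invariant subset.) A lift of this path is a uniformly recurrent line $\ell\subset X$, all of whose segments are spanned.

For a segment $I$ of $T$, put
$$C(I)=\bigcup\{\sigma(\langle\gamma\rangle):\ \gamma\in\pi,\ \gamma I\text{ crosses }I\}.$$
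This assignment is increasing in $I$. It is $G$-equivariant because $G$ normalizes $\pi$.

Let $I\subset\ell$, and let $u$ span $I$. By Lemma 3, every $\gamma$ in the definition of $C(I)$ lies in $K_u\setminus\{1\}$. By (2), each $\sigma(\langle\gamma\rangle)$ is nonempty and disjoint from $u$. Hence no set $C(I)$ with $I\subset\ell$ fills. By Lemma 6, at least one of these sets is nonempty. This contradicts Lemma 4. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** Keep the notation of Section 4. Fix an edge $e$ of $X$ and an endpoint $\xi\in\partial\mathbb H^2$ of the geodesic $e$. The stabilizer of $e$ in $\pi$ is infinite cyclic, and it fixes $\xi$ and both vertices of $e$. So by (3) there is a curve $u$ with $\xi\in\Lambda_u$.

Let $g\in G\setminus\{1\}$. Let $(e_1,\dots,e_n)$ be the segment of $X$ with first edge $e$ and last edge $ge$. Let $u=u_0,\dots,u_m=gu$ be a geodesic in the curve graph.

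Put $\xi_0=\xi$ and $\xi_{m+1}=g\xi$. By (1), we may choose $\xi_i\in\Lambda_{u_{i-1}}\cap\Lambda_{u_i}$ for $1\le i\le m$. Then
$$\xi_i,\ \xi_{i+1}\in\Lambda_{u_i}\qquad\text{for }0\le i\le m.$$

For each $j\in\{1,\dots,n\}$ we have $\xi_0\in e_j^-$ and $\xi_{m+1}\in e_j^+$. The arcs $e_j^\pm$ cover the circle, so there is $i(j)\in\{0,\dots,m\}$ with
$$\xi_{i(j)}\in e_j^-\quad\text{and}\quad\xi_{i(j)+1}\in e_j^+.$$

If $j\le k$ and $i(j)=i(k)=i$, then $u_i$ spans $(e_j,\dots,e_k)$. By Proposition 7, the function $j\mapsto i(j)$ therefore takes each value at most $M$ times. Thus
$$n\le M\,\big(d(u,gu)+1\big).$$

Orbit maps $G\to X$ are quasi-isometries, so the word length of $g$ is bounded above by a linear function of $d(u,gu)$. The opposite bound holds because $G$ is finitely generated. So $g\mapsto gu$ is a quasi-isometric embedding, and $G$ is convex cocompact by (A). ∎

**Proof of Theorem 2.** Convex cocompact groups are finitely generated and purely pseudo-Anosov [FMo]. Conversely, let $G<\Gamma_H$ be finitely generated and purely pseudo-Anosov.

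Suppose first that $S$ is a thrice-punctured sphere. The Teichmüller space of $\dot S$ is then a hyperbolic plane. The group $G$ acts on it, with finite kernel, as a finitely generated Fuchsian group without parabolics. Such a group has quasiconvex orbits.

For all other $S$ we use the classification of subgroups of mapping class groups [I, MP]. Every subgroup of $\mathrm{Mod}(S)$ satisfies one of the following:

1. it is finite or preserves a nonempty multicurve in $S$;
2. it has a finite-index subgroup $\langle f\rangle$ with $f$ pseudo-Anosov;
3. it contains two independent pseudo-Anosov classes, and hence a free group of rank two.

Case 3 is excluded for $H$ by hypothesis. In case 1, a finite-index subgroup of $H$ fixes a curve in $S$, and Theorem 1 applies.

In case 2 we use [DKL, Theorem 1.1]. It states that for pseudo-Anosov $f$, every finitely generated, purely pseudo-Anosov subgroup of $\Gamma_{\langle f\rangle}$ is convex cocompact. This applies to $G\cap\Gamma_{\langle f\rangle}$, which has finite index in $G$.

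Finally, a solvable group contains no free group of rank two, so it satisfies the hypothesis on $H$. The monodromy group of an $S$-bundle over $T^n$ is a quotient of $\mathbb Z^n$, and so it is solvable. ∎

## References

[BBKL] M. Bestvina, K. Bromberg, A. E. Kent, C. J. Leininger, *Undistorted purely pseudo-Anosov groups*, J. Reine Angew. Math. 760 (2020), 213–227.

[DKL] S. Dowdall, A. E. Kent, C. J. Leininger, *Pseudo-Anosov subgroups of fibered 3-manifold groups*, Groups Geom. Dyn. 8 (2014), 1247–1282.

[FMa] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FMo] B. Farb, L. Mosher, *Convex cocompact subgroups of mapping class groups*, Geom. Topol. 6 (2002), 91–152.

[GMRS] R. Gitik, M. Mitra, E. Rips, M. Sageev, *Widths of subgroups*, Trans. Amer. Math. Soc. 350 (1998), 321–329.

[H] U. Hamenstädt, *Word hyperbolic extensions of surface groups*, arXiv:math/0505244.

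[I] N. V. Ivanov, *Subgroups of Teichmüller Modular Groups*, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

[KL] A. E. Kent, C. J. Leininger, *Shadows of mapping class groups: capturing convex cocompactness*, Geom. Funct. Anal. 18 (2008), 1270–1325.

[KLS] A. E. Kent, C. J. Leininger, S. Schleimer, *Trees and mapping class groups*, J. Reine Angew. Math. 637 (2009), 1–21.

[LR] C. J. Leininger, J. Russell, *Pseudo-Anosov subgroups of general fibered 3-manifold groups*, Trans. Amer. Math. Soc. Ser. B 10 (2023), 1141–1172.

[MM] H. A. Masur, Y. N. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999), 103–149.

[MP] J. McCarthy, A. Papadopoulos, *Dynamics on Thurston's sphere of projective measured foliations*, Comment. Math. Helv. 64 (1989), 133–166.

[R] J. Ryang, *Pseudo-Anosov subgroups of surface bundles over tori*, arXiv:2505.07848.
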